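\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\Lotimes}{\otimes^{\mathrm{L}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
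\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\module}{mod}
\DeclareMathOperator{\Module}{Mod}

\title{Non-commutative crepant resolutions\\ and log del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a non-commutative crepant resolution of the anticanonical ring of any log del Pezzo surface which is fibered over a curve, has an anticanonical pencil, or has only $\frac13(1,1)$ points. This settles the existence problem for the cones over all $\bQ$-Gorenstein smoothable log del Pezzo surfaces, and for all 29 families of Corti and Heuberger.
\end{abstract}

\section{Introduction}\label{sc:introduction}

A \emph{non-commutative crepant resolution} of a normal Gorenstein domain $R$ is an algebra of the form $\End_R(M)$, with $M$ a non-zero reflexive module, which is maximal Cohen--Macaulay over $R$ and has finite global dimension. The notion is due to Van den Bergh \cite{VdB-NCCR}, who showed that in dimension three such an algebra produces a crepant resolution in the usual sense. The converse holds for terminal singularities \cite{VdB-flops} and fails in general \cite{Dao}. Thus one has to decide which canonical threefold singularities have non-commutative crepant resolutions.

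A \emph{log del Pezzo surface} is a complex projective surface $X$ with quotient singularities such that $-K_X$ is ample. Its \emph{anticanonical ring}
\[
 R(X) = \bigoplus_{j \ge 0} H^0(X, \cO_X(-jK_X))
\]
is a Gorenstein canonical threefold singularity. It has a crepant resolution by a smooth stack, namely the total space $\cW$ of the canonical bundle of the canonical stack $\cX$ of $X$. A non-commutative crepant resolution of $R(X)$ is known to exist when $X$ is smooth \cite{VdB-NCCR}, when $X$ is toric \cite{Broomhead,IU-dimer}, and, by a recent theorem of Tomonaga \cite{Tomonaga}, when $X$ has Du Val singularities. For smooth $X$, all of them come from geometric helices and are connected by mutations \cite{NVdB,Bousseau}. See also \cite{HN} for constructions from total spaces of vector bundles.

These methods rely either on a Cartier anticanonical divisor or on toric geometry. Our main result needs neither:

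\begin{theorem}\label{th:main}
Let $X$ be a log del Pezzo surface satisfying one of the following conditions:
\begin{enumerate}
\item[(1)] $X$ has a surjective morphism to a curve.
\item[(2)] $h^0(X,-K_X) \ge 2$.
\item[(3)] Every singular point of $X$ is of type $\frac13(1,1)$.
\end{enumerate}
Then $R(X)$ has a non-commutative crepant resolution.
\end{theorem}

In (1) and (2), arbitrary quotient singularities are allowed. The singular surfaces in (3) form 29 families \cite{CH}. Three of these have $|-K_X| = \emptyset$, and so have no $\bQ$-Gorenstein degeneration to a toric surface.

If $X$ has a $\bQ$-Gorenstein smoothing, then $h^0(X,-K_X) \ge K_X^2+1 \ge 2$ by semicontinuity. Every log del Pezzo surface with T-singularities has such a smoothing \cite[Proposition 3.1]{HP}. Hence we obtain:

\begin{corollary}\label{cr:smoothable}
The anticanonical ring of a $\bQ$-Gorenstein smoothable log del Pezzo surface has a non-commutative crepant resolution. This applies to all log del Pezzo surfaces with T-singularities, and in particular to all those of Gorenstein index at most two.
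\end{corollary}

We do not settle the problem for all log del Pezzo surfaces. Theorem \ref{th:main} reduces it to surfaces with $h^0(X,-K_X) \le 1$ which have no fibration.

Instead of looking for a geometric helix on $\cX$, we work in the subcategory
\[
 \cA = \{ A \in D^b(\coh \cX) \mid \RG(\cX, A) = 0 \}.
\]
We call a simple-minded collection in $\cA$ \emph{short} if there are no morphisms of degree greater than two between its members (Definition \ref{df:short}). The link with non-commutative crepant resolutions is the following:

\begin{theorem}\label{th:NCCR}
Let $X$ be a projective surface with quotient singularities such that $-K_X$ is nef and big. If $\cA$ has a short simple-minded collection, then $R(X)$ has a non-commutative crepant resolution $\Lambda$ such that $D^b(\module \Lambda) \cong D^b(\coh \cW)$.
\end{theorem}

The advantage of $\cA$ is that it has short collections in which all but two or three members are torsion sheaves. These torsion sheaves exist for a general reason, and we never need to identify them. This is why the singularities of $X$ can be arbitrarily complicated.

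Several ingredients come from earlier work. The use of the kernel of $\RG$ in the construction of tilting objects goes back to \cite{Bridgeland,VdB-flops,TU}. That the kernel of a functor of cohomological amplitude one inherits a $t$-structure is used in \cite{Bridgeland,BLMS}. The proof of Theorem \ref{th:NCCR} is a geometric form of silting reduction \cite{AI,IY} applied to a Calabi--Yau completion \cite{Keller-CY}. To move sheaves from the minimal resolution to $\cX$, we use the special McKay correspondence \cite{Ishii,IU-special}.

The sections are arranged in the following way. Section \ref{sc:preliminaries} collects facts on quotient singularities and canonical stacks. Section \ref{sc:smc} gives a criterion for the existence of a short simple-minded collection. After a study of rulings on minimal resolutions in Section \ref{sc:rulings}, we verify the criterion case by case in Section \ref{sc:construction}. Theorems \ref{th:NCCR} and \ref{th:main} are proved in Section \ref{sc:NCCR}.

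\section{Preliminaries}\label{sc:preliminaries}

We work over $\bC$. Throughout, $X$ is a rational projective surface with quotient singularities. Rationality is automatic if $-K_X$ is nef and big, by Kawamata--Viehweg vanishing and Castelnuovo's criterion.

\subsection{Minimal resolutions and fundamental cycles}

Let $\pi \colon Y \to X$ be the minimal resolution. An \emph{exceptional curve} will always mean an irreducible curve contracted by $\pi$. It is smooth and rational, with self-intersection at most $-2$. Write $K_Y = \pi^* K_X - \Delta$. The $\bQ$-divisor $\Delta$ is effective, and its part over a singular point $x$ is non-zero unless $x$ is Du Val.

The \emph{fundamental cycle} $Z_x$ is the smallest non-zero effective divisor supported on $\pi^{-1}(x)$ such that $Z_x \cdot C \le 0$ for every exceptional curve $C$. Since $x$ is a rational singularity, $Z_x$ is the scheme-theoretic fiber over $x$, and $h^0(\cO_{Z_x}) = 1$, $h^1(\cO_{Z_x}) = 0$ \cite{Artin}. The top direct image commutes with base change, so for a vector bundle $V$ on $Y$ we have
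\begin{equation}\label{eq:fiber}
 R^1\pi_* V = 0 \iff H^1(Z_x, V|_{Z_x}) = 0 \text{ for every singular point } x.
\end{equation}
These conditions hold if $V$ is globally generated, since $R^1\pi_*$ is right exact and $R^1\pi_*\cO_Y = 0$.

The next two lemmas are well known.

\begin{lemma}\label{lm:reduced}
An exceptional curve $C$ over $x$ with $C^2 \le -3$ has multiplicity one in $Z_x$.
\end{lemma}

\begin{proof}
Write $Z_x = \sum z_i C_i$ and $C_i^2 = -b_i$. The dual graph of a quotient singularity, with its weights forgotten, is a Dynkin diagram of type $A$, $D$ or $E$ \cite{Brieskorn}. Let $\kappa$ be the quadratic form given by its Cartan matrix. It is even and positive definite, and $-Z_x^2 = \kappa(z) + \sum (b_i-2) z_i^2$. On the other hand, $\chi(\cO_{Z_x}) = 1$ gives $-Z_x^2 = 2 + \sum (b_i-2) z_i$. Hence
\[
 \kappa(z) + \sum (b_i-2) z_i (z_i-1) = 2,
\]
and the assertion follows from $\kappa(z) \ge 2$.
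\end{proof}

\begin{lemma}\label{lm:anticanonical}
Assume that $X$ has no Du Val point. For $D_X \in |-K_X|$, the divisor $D = \pi^* D_X + \Delta$ belongs to $|-K_Y|$ and satisfies $D \ge \sum_x Z_x$.
\end{lemma}

\begin{proof}
The divisor $D$ is effective. It is integral and anticanonical, since it is the divisor on $Y$ of the rational anticanonical section defining $D_X$. Its part $D_x$ over $x$ is non-zero, and $D_x \cdot C \le D \cdot C = -K_Y \cdot C \le 0$ for each exceptional curve $C$ over $x$. Hence $D_x \ge Z_x$.
\end{proof}

\subsection{Canonical stacks and the special McKay correspondence}

The \emph{canonical stack} $\cX$ is the smooth Deligne--Mumford stack with coarse moduli space $X$ which is isomorphic to $X$ over the smooth locus. We write $\omega = \omega_\cX$ and $D(\cX) = D^b(\coh \cX)$. The Serre functor of $D(\cX)$ is $(-) \otimes \omega[2]$. In particular, $\Ext^k$ between coherent sheaves vanishes for $k > 2$. One has $H^k(\cX, \omega^{-j}) = H^k(X, \cO_X(-jK_X))$.

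In an exceptional collection or a semiorthogonal decomposition, all morphisms from right to left vanish. Thus $D(\cX) = \langle \cA, \cO_\cX \rangle$. The left adjoint of the inclusion of $\cA$ is
\[
 \lambda(F) = \Cone\big(\RG(\cX,F) \otimes \cO_\cX \to F\big).
\]

Let $\cU = (Y \times_X \cX)_{\mathrm{red}}$, with projections $p \colon \cU \to Y$ and $q \colon \cU \to \cX$.

\begin{theorem}[\cite{Ishii,IU-special}]\label{th:McKay}
The functor $\Phi = \mathrm{R}q_* \mathrm{L}p^* \colon D(Y) \to D(\cX)$ is fully faithful, and the right orthogonal of its image is generated by an exceptional collection.
\end{theorem}

Since $Y$ is a smooth rational surface, it follows that $D(\cX)$ has a full exceptional collection.

\begin{lemma}\label{lm:torsion-free}
If $V$ is a vector bundle on $Y$ with $R^1\pi_* V = 0$, then $\Phi(V)$ is a torsion-free sheaf. Moreover, $\Phi(\cO_Y) \cong \cO_\cX$.
\end{lemma}

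\begin{proof}
Working \'etale locally, we may assume that $X = \Spec A^G$ and $\cX = [\Spec A/G]$ for a smooth domain $A$ and a finite group $G$. Then $\cU = [U/G]$, where $U = (Y \times_X \Spec A)_{\mathrm{red}}$. The map $p \colon U \to Y$ is finite, and $G$ acts transitively on its fibers. The unique component of $U$ which is birational to $\Spec A$ is $G$-invariant and surjects onto $Y$, so it equals $U$. Thus $U$ is integral.

The cohomology of $\Phi(V)$ is given by the $A$-modules $H^k(Y, V \otimes p_*\cO_U)$. They vanish for $k \ge 2$. Since $A$ is finite over $A^G$, the sheaf $p_*\cO_U$ is a quotient of some $\cO_Y^{\oplus n}$. Hence $H^1(Y, V \otimes p_*\cO_U)$ is a quotient of $H^1(Y,V)^{\oplus n} = 0$. The module $H^0(U,p^*V)$ is torsion-free because $U$ is integral. Finally, $A \to H^0(U,\cO_U)$ is finite and birational, and hence an isomorphism.
\end{proof}

The following lemma depends on the fact that the stacky points are isolated.

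\begin{lemma}\label{lm:bounded}
For a coherent sheaf $B$ on $\cX$, the zero-dimensional quotients $Q$ of $B$ with $H^0(\cX,Q) = 0$ have bounded length.
\end{lemma}

\begin{proof}
Such a sheaf $Q$ is supported at the stacky points. Its part at a point with stabilizer $G$ is a module over $\bC[[u,v]] \rtimes G$ annihilated by $e = |G|^{-1} \sum_{g \in G} g$. The quotient algebra $(\bC[[u,v]] \rtimes G)/(e)$ is finite-dimensional, since $G$ acts freely away from the origin. Hence $Q$ is annihilated by a fixed ideal of finite colength.
\end{proof}

\section{Simple-minded collections}\label{sc:smc}

\begin{definition}\label{df:short}
Objects $S_1, \dots, S_m$ of $\cA$ form a \emph{simple-minded collection} if
\begin{itemize}
\item $\Hom(S_i,S_j[k]) = 0$ for $k < 0$,
\item $\dim \Hom(S_i,S_j) = \delta_{ij}$, and
\item every object of $\cA$ is an iterated extension of shifts of the $S_i$.
\end{itemize}
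The collection is \emph{short} if in addition $\Hom(S_i,S_j[k]) = 0$ for $k > 2$.
\end{definition}

A simple-minded collection defines a bounded $t$-structure on $\cA$ (cf.\ \cite{KY}). Indeed, a morphism $S_i[k] \to S_j[l+1]$ with $k > l$ is zero or invertible. So by exchanging or cancelling adjacent factors, one can arrange that the shifts in an iterated extension are weakly decreasing. The aisle $\cA^{\le 0}$ is the extension closure of the $S_i[k]$ with $k \ge 0$. The heart is a length category whose simple objects are the $S_i$. We write $\cH^k$ for the cohomology functors of this $t$-structure. By considering the top cohomology of $A \in \cA$, one sees that
\begin{equation}\label{eq:aisle}
 A \in \cA^{\le 0} \iff \Hom(A,S_i[k]) = 0 \text{ for all $i$ and all $k<0$}.
\end{equation}

\begin{lemma}\label{lm:projective}
Given a simple-minded collection, there is an object $P \in \cA^{\le 0}$ which generates $\cA$ as a thick subcategory and satisfies $\Hom(P,A[k]) = 0$ for all $A \in \cA^{\le 0}$ and $k > 0$.
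\end{lemma}

\begin{proof}
Let $I_i$ be the injective hull of $S_i$ in the ind-completion of the heart. The functor $A \mapsto \Hom(\cH^0(A), I_i)^*$ is cohomological, and the dimension of its value is the multiplicity of $S_i$ in $\cH^0(A)$. An admissible subcategory of a category with a full exceptional collection is saturated, that is, every cohomological functor of finite type on it is representable \cite{BK}. Hence this functor is $\Hom(P_i,-)$ for some $P_i \in \cA$. In particular, $\Hom(P_i,S_j[k])$ is $\bC$ for $(j,k) = (i,0)$, and zero otherwise. So $P = \bigoplus P_i$ lies in $\cA^{\le 0}$ and has the required vanishing.

We show by induction on $d(A) = \sum_{j,k} \dim \Hom(A,S_j[k])$ that every $A \in \cA$ is in the thick subcategory generated by $P$. If $A \ne 0$, then after a shift there is a morphism $A \to S_i$ which is surjective on $\cH^0$. The non-zero morphism $P_i \to S_i$ lifts to a morphism $P_i \to A$, whose cone $A'$ satisfies $d(A') = d(A) - 1$.
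\end{proof}

\begin{lemma}\label{lm:theta}
If the collection is short, then the endofunctor $\theta = \lambda(\omega^{-1} \otimes -)$ of $\cA$ preserves $\cA^{\le 0}$.
\end{lemma}

\begin{proof}
For $A \in \cA^{\le 0}$ and $k < 0$, adjunction and Serre duality give
\[
 \Hom(\theta A, S_i[k]) \cong \Hom(A, S_i \otimes \omega[k]) \cong \Hom(S_i, A[2-k])^*.
\]
The last space vanishes, since $A[2-k]$ is an iterated extension of objects $S_j[l]$ with $l \ge 3$. Now apply \eqref{eq:aisle}.
\end{proof}

We use the following criterion to produce short collections.

\begin{proposition}\label{pr:criterion}
Let $(G_1, \dots, G_s, \cO_\cX, E)$ be an exceptional collection of torsion-free sheaves on $\cX$. Assume that
\begin{enumerate}
\item[(i)] the subcategory which it generates contains the skyscraper sheaf of a non-stacky point,
\item[(ii)] $\Hom(G_i,G_j) = 0$ for $i \ne j$, and
\item[(iii)] $\Hom(G_i, E \otimes \omega^2) = 0$ for all $i$.
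\end{enumerate}
Then $\cA$ has a short simple-minded collection.
\end{proposition}

\begin{proof}
Put $E' = E \otimes \omega$, and let $\cB$ be the right orthogonal of the given collection. Serre duality shows that $(E', G_1, \dots, G_s, \cO_\cX)$ is exceptional, and that $\RHom(E,B) = 0$ if and only if $\RHom(B,E') = 0$. Hence there is a semiorthogonal decomposition
\begin{equation}\label{eq:SOD}
 \cA = \langle E', \cB, G_1, \dots, G_s \rangle.
\end{equation}

We first show that $\cB$ is closed under taking cohomology sheaves. By (i), the support of an object of $\cB$ misses a point, so it has dimension at most one. If $V$ is a torsion-free sheaf and $N$ is a torsion sheaf, then $\Ext^2(V,N) = \Hom(N, V \otimes \omega)^* = 0$. Therefore the spectral sequence
\[
 \Ext^a(V, H^b(B)) \Rightarrow \Hom(V, B[a+b])
\]
has only two columns for $B \in \cB$, and degenerates. Applying this to the members $V$ of the collection gives $H^b(B) \in \cB$. Thus $\cB_0 = \cB \cap \coh \cX$ is the heart of a bounded $t$-structure on $\cB$, and it is closed under kernels and cokernels in $\coh \cX$.

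Next we show that $\cB_0$ is a length category. It is clearly noetherian. Let $B_1 \supset B_2 \supset \cdots$ be a descending chain in $\cB_0$. The multiplicities of the $B_n$ along curves stabilize. So there is $n$ such that $B_n/B_l$ is zero-dimensional for all $l \ge n$. These quotients lie in $\cB$, and thus have no global sections. By Lemma \ref{lm:bounded}, the chain stabilizes.

The group $K_0(\cB)$ is free on the simple objects of $\cB_0$, and it is a direct summand of the finitely generated group $K_0(\cX)$. Hence there are only finitely many simple objects $N_1, \dots, N_t$. We claim that
\begin{equation}\label{eq:collection}
 E'[1],\quad N_1, \dots, N_t,\quad G_1, \dots, G_s
\end{equation}
is a short simple-minded collection. It generates $\cA$ by \eqref{eq:SOD}, and each member has endomorphism ring $\bC$.

The $N_a$ and the $G_i$ are sheaves, so morphisms among them have degrees in $[0,2]$. There are no morphisms of degree zero between distinct ones:
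\begin{itemize}
\item $\Hom(N_a,N_b) = 0$ by simplicity;
\item $\Hom(G_i,G_j) = 0$ by (ii);
\item $\Hom(G_i,N_a) = 0$ by \eqref{eq:SOD};
\item $\Hom(N_a,G_i) = 0$ since $G_i$ is torsion-free.
\end{itemize}
Finally, $E'$ is exceptional. Let $V$ be one of the $N_a$ or the $G_i$. Then $\RHom(V,E'[1]) = 0$ by \eqref{eq:SOD}. Moreover, $\Ext^2(E',V) = \Hom(V, E \otimes \omega^2)^*$ vanishes, by (iii) if $V = G_i$, and by torsion-freeness of $E$ if $V = N_a$. Hence $\Hom(E'[1],V[k]) = \Ext^{k-1}(E',V)$ vanishes unless $k \in \{1,2\}$.
\end{proof}

\begin{example}
Let $X$ be the blow-up of $\bP^2$ at any number of distinct points, with line class $H$ and $(-1)$-curves $e_a$ over these points. Proposition \ref{pr:criterion} applies to $(\cO(-H), \cO, \cO(H))$, and \eqref{eq:collection} consists of $\cO(-2H + \sum e_a)[1]$, the sheaves $\cO_{e_a}(-1)$, and $\cO(-H)$. No positivity of $-K_X$ is involved.
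\end{example}

\section{Rulings of minimal resolutions}\label{sc:rulings}

Unless $Y \cong \bP^2$, there is a birational morphism $g \colon Y \to \bF_n$ to a Hirzebruch surface. We call the composite $f \colon Y \to \bF_n \to \bP^1$ a \emph{ruling}. Let $F$ be the fiber class, and $\sigma \subset \bF_n$ be a section with $\sigma^2 = -n$. An exceptional curve $C$ is \emph{horizontal} if $F \cdot C > 0$.

A \emph{base point} of a birational morphism $g$ from $Y$ to a smooth surface is a point over which $g$ is not an isomorphism. The morphism $g$ factors through the blow-up of any base point. In particular, $Y$ dominates the elementary transform of $\bF_n$ at a base point.

\begin{lemma}\label{lm:no-plane}
Assume that $X$ has no Du Val point, that $|-K_X| \ne \emptyset$, and that $Y$ has no birational morphism to $\bP^2$. Then every ruling satisfies $F \cdot Z_x \le 1$ for all singular points $x$.
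\end{lemma}

\begin{proof}
By assumption, $Y$ does not dominate $\bF_1$. Let $C$ be a horizontal exceptional curve and $\bar C = g(C)$. By Lemma \ref{lm:anticanonical}, $\bar C$ is a component of a member of $|-K_{\bF_n}| = |2\sigma + (n+2)F|$. In particular, $F \cdot C \le 2$.

Suppose that $F \cdot C = 2$. Then $\bar C \sim 2\sigma + bF$ with $\max(1,2n) \le b \le n+2$. So either $n = 0$, or $n = 2$ and $\bar C$ is disjoint from $\sigma$. Since $\bar C^2 > 0 > C^2$, there is a base point on $\bar C$. The elementary transform at this point is $\bF_1$, a contradiction.

Hence $C$ is a section. As long as its image has non-negative self-intersection, the image contains a base point, and the elementary transformation there lowers the self-intersection by one. If $\bar C^2 \ge 0$, this process would lead to $\bF_1$. Therefore $\bar C = \sigma$ and $n \ge 2$, so $C$ is the only horizontal exceptional curve.

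Suppose that $C^2 = -2$. Then $n = 2$, and no base point lies on $\sigma$. Since $X$ has no Du Val point, $Y \ne \bF_2$. So there is a base point off $\sigma$, and we again obtain $\bF_1$. Thus $C^2 \le -3$, and Lemma \ref{lm:reduced} finishes the proof.
\end{proof}

\begin{lemma}\label{lm:third}
Assume that $X$ is singular, has only $\frac13(1,1)$ points, and satisfies $|-K_X| \ne \emptyset$. Then $Y$ has a ruling with at most two horizontal exceptional curves, each of which is a section.
\end{lemma}

\begin{proof}
Each $Z_x$ is a single $(-3)$-curve. By Lemma \ref{lm:anticanonical}, every ruling satisfies
\begin{equation}\label{eq:two}
 \sum_x F \cdot Z_x \le -K_Y \cdot F = 2.
\end{equation}
So it suffices to find a ruling with $F \cdot Z_x \le 1$ for all $x$. By Lemma \ref{lm:no-plane}, we may assume that there is a birational morphism $g \colon Y \to \bP^2$. The cycles $g_* Z_x$ have degree at most three by Lemma \ref{lm:anticanonical}.

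If they all have degree at most one, take the ruling by lines through any base point. Otherwise some $g(Z_x)$ is an irreducible curve of degree $d \in \{2,3\}$. It contains a base point at which it has multiplicity $d-1$. For $d=2$ this follows from $Z_x^2 < 0$. For $d=3$ we take the singular point of the rational cubic $g(Z_x)$, which is a base point since $Z_x$ is smooth. The ruling by lines through this point has $F \cdot Z_x = 1$, and \eqref{eq:two} takes care of the other singular points.
\end{proof}

\section{Construction of short collections}\label{sc:construction}

We obtain the input for Proposition \ref{pr:criterion} in the following way:
\begin{enumerate}
\item[(1)] Choose a birational morphism $g \colon Y \to Y_0$, where $Y_0$ is $\bF_n$ or $\bP^2$.
\item[(2)] Choose a full exceptional collection $(V_1, \dots, V_s, \cO, L)$ of vector bundles on $Y_0$, such that $L$ is globally generated and $\Hom(V_i,V_j) = 0$ for $i \ne j$.
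\item[(3)] Put $G_i = \Phi(g^* V_i)$ and $E = \Phi(g^* L)$.
\end{enumerate}

\begin{proposition}\label{pr:transfer}
In this situation, $\cA$ has a short simple-minded collection if the following hold for all $i$:
\begin{enumerate}
\item[(a)] $R^1\pi_* g^* V_i = 0$.
\item[(b)] $\Hom(G_i, E \otimes \omega^2) = 0$.
\end{enumerate}
If $|-K_X| \ne \emptyset$, then (b) follows from (a).
\end{proposition}

\begin{proof}
The functor $\Phi \circ \mathrm{L}g^*$ is fully faithful, and sends the skyscraper sheaf of a general point to a skyscraper sheaf. By Lemma \ref{lm:torsion-free}, it sends the chosen collection to the collection $(G_1, \dots, G_s, \cO_\cX, E)$ of torsion-free sheaves. So Proposition \ref{pr:criterion} applies.

A non-zero section of $\omega^{-1}$ embeds $E \otimes \omega^2$ into $E \otimes \omega$. The last assertion follows since $\Hom(G_i, E \otimes \omega) = \Ext^2(E,G_i)^* = 0$.
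\end{proof}

On $\bF_n$ we use, for an integer $k \ge 0$, the bundles
\begin{equation}\label{eq:ruled}
 V_1 = \cO(-\sigma + kF), \qquad V_2 = \cO(-F), \qquad L = \cO(\sigma + (k+n+1)F).
\end{equation}
Here $L \otimes \omega_{\bF_n} = \cO(-\sigma + (k-1)F)$. So $(L \otimes \omega_{\bF_n}, V_1, V_2, \cO)$ is a full exceptional collection by the projective bundle formula, and hence so is $(V_1,V_2,\cO,L)$. The bundle $L$ is globally generated, and $\Hom(V_1,V_2) = H^0(\cO(\sigma - (k+1)F)) = 0$.

\begin{lemma}\label{lm:ruled}
If $F \cdot Z_x \le 1$ for all $x$, then \eqref{eq:ruled} satisfies condition (a) for all sufficiently large $k$.
\end{lemma}

\begin{proof}
A general fiber $F$ meets $Z_x$ in a scheme of length at most one. The exact sequence
\[
 0 \to \cO_{Z_x}(-F) \to \cO_{Z_x} \to \cO_{Z_x \cap F} \to 0
\]
gives $H^1(\cO_{Z_x}(-F)) = 0$. By \eqref{eq:fiber}, this proves (a) for $V_2$.

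For $V_1$, put $N = g^*\cO(-\sigma)$ and $h = (\pi,f) \colon Y \to X \times \bP^1$. The sheaf $R^1h_* N$ has finite support, and the fibers of $h(Y) \to \bP^1$ are curves. By the Leray spectral sequence, $R^1f_* N = 0$ surjects onto the direct image of $R^1h_* N$ on $\bP^1$. Hence $R^1h_* N = 0$, and
\[
 R^1\pi_* g^*V_1 \cong R^1\mathrm{pr}_{1*}\big(h_* N \otimes \mathrm{pr}_2^*\cO_{\bP^1}(k)\big).
\]
This is zero for large $k$ by Serre vanishing.
\end{proof}

On $\bP^2$ we use
\begin{equation}\label{eq:plane}
 V_1 = \Omega^1(1), \qquad L = \cO(2).
\end{equation}
The collection $(V_1,\cO,L)$ is full and exceptional, since $(\cO(-1), \Omega^1(1), \cO)$ is.

\begin{lemma}\label{lm:plane}
If $\deg g_* Z_x \le 2$ for all $x$, then \eqref{eq:plane} satisfies condition (a).
\end{lemma}

\begin{proof}
Let $H$ be the pull-back of a line, and $d = H \cdot Z_x$. By \eqref{eq:fiber} and the Euler sequence, it suffices to show that
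\[
 H^0(Y, \cO(H)) \to H^0(Z_x, \cO_{Z_x}(H))
\]
is surjective. The source has dimension $3$. The target has dimension $d+1$, since $\chi(\cO_{Z_x}) = 1$ and $H^1(\cO_{Z_x}(H)) = 0$. If $d = 0$, the map is non-zero because $\cO(H)$ is globally generated. A linear form in the kernel vanishes on the plane curve $g_*Z_x$ of degree $d$. So the kernel has dimension at most one if $d=1$, and is zero if $d=2$.
\end{proof}

\subsection{Surfaces with a fibration}

\begin{proposition}\label{pr:fibration}
If $X$ has a morphism to $\bP^1$ whose general fiber is $\bP^1$, then $\cA$ has a short simple-minded collection.
\end{proposition}

\begin{proof}
The composite $Y \to X \to \bP^1$ is a ruling with no horizontal exceptional curve. Take \eqref{eq:ruled} with $k$ large, so that (a) holds by Lemma \ref{lm:ruled}. A general fiber avoids the singular points of $X$. On this fiber, the torsion-free sheaves $G_1$, $G_2$ and $E \otimes \omega^2$ restrict to line bundles of degrees $-1$, $0$ and $-3$ respectively. This gives (b).
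\end{proof}

\subsection{Surfaces with an anticanonical pencil}

\begin{proposition}\label{pr:pencil}
If $X$ has no Du Val point and $h^0(X,-K_X) \ge 2$, then $\cA$ has a short simple-minded collection.
\end{proposition}

\begin{proof}
By Proposition \ref{pr:transfer}, only (a) has to be checked. If $Y$ has no birational morphism to $\bP^2$, apply Lemmas \ref{lm:no-plane} and \ref{lm:ruled}.

Otherwise, let $g \colon Y \to \bP^2$ be such a morphism. Two linearly independent anticanonical sections on $X$ give two distinct plane cubics. Both contain $g_* Z_x$ by Lemma \ref{lm:anticanonical}. Hence $\deg g_* Z_x \le 2$, and Lemma \ref{lm:plane} applies.
\end{proof}

\begin{remark}
The same proof works for $h^0(X,-K_X) = 1$, unless $Y$ dominates $\bP^2$ and every birational morphism $Y \to \bP^2$ sends some fundamental cycle to a cubic. We do not know whether a short collection always exists in the latter case.
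\end{remark}

\subsection{Surfaces with $\frac13(1,1)$ points}

We use the following part of the classification of Corti and Heuberger.

\begin{theorem}[\cite{CH}]\label{th:CH}
A singular log del Pezzo surface with only $\frac13(1,1)$ points is obtained by blowing up smooth points from a log del Pezzo surface $X_0$ with $r$ singular points, where $(r, K_{X_0}^2)$ is one of
\[
 (1,\tfrac{25}{3}),\ (1,\tfrac{16}{3}),\ (2,\tfrac{17}{3}),\ (2,\tfrac{8}{3}),\ (3,5),\ (4,\tfrac{7}{3}),\ (5,\tfrac{5}{3}),\ (6,2).
\]
\end{theorem}

\begin{proposition}\label{pr:third}
If $X$ is a singular log del Pezzo surface with only $\frac13(1,1)$ points, then $\cA$ has a short simple-minded collection.
\end{proposition}

\begin{proof}
Take $X_0$ as in Theorem \ref{th:CH}. The Riemann--Roch theorem on its minimal resolution gives
\[
 h^0(X_0,-K_{X_0}) \ge 1 + K_{X_0}^2 - \frac r3 \ge 1.
\]
Apply Lemma \ref{lm:third} to $X_0$, and pull the ruling back to $Y$. The resulting ruling has at most two horizontal exceptional curves, and they are sections. Take \eqref{eq:ruled} with $k$ so large that (a) holds by Lemma \ref{lm:ruled}, and that $g^*V_1$ has non-negative degree on the horizontal exceptional curves.

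Suppose that $\varphi \colon G_i \to E \otimes \omega^2$ is non-zero. It defines a non-zero rational section $s$ of $g^*(V_i^{-1} \otimes L) \otimes \omega_Y^2$, which is regular outside the exceptional curves. We estimate the order of $s$ along a horizontal exceptional curve $C$.

Over the point $\pi(C)$, the scheme $U$ in the proof of Lemma \ref{lm:torsion-free} is \'etale locally the blow-up of $\bC^2$ at the origin. Let $\tilde C \subset U$ be the curve over the origin. If $(u,v)$ are coordinates on $\bC^2$ and $t = v/u$, then $(u,t)$ and $(u^3,t)$ are coordinates on $U$ and $Y$ respectively. We have $du \wedge dv = (3u)^{-1} d(u^3) \wedge dt$. Therefore
\[
 p^* C = 3 \tilde C, \qquad q^* \omega = (p^* \omega_Y)(\tilde C).
\]
Let $d_i$ be the degree of $g^*V_i$ on $C$, so that $d_1 \ge 0$ and $d_2 = -1$. Near $\tilde C$, the line bundle $p^* g^* V_i$ is isomorphic to $\cO(-d_i \tilde C)$. So on the chart $\bC^2$, the sheaf $G_i$ has a local section whose order along $\tilde C$, as a section of $p^* g^* V_i$, is $\varepsilon_1 = 0$ for $i = 1$ and $\varepsilon_2 = 1$ for $i=2$. Its image under $\varphi$ is a regular section of $p^*(g^*L \otimes \omega_Y^2)(2\tilde C)$. It follows that
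\[
 3 \operatorname{ord}_C(s) \ge -2 - \varepsilon_i,
\]
that is, $\operatorname{ord}_C(s) \ge 0$ for $i=1$ and $\operatorname{ord}_C(s) \ge -1$ for $i=2$.

Hence $F \cdot \operatorname{div}(s)$ is at least $0$ for $i=1$, and at least $-2$ for $i=2$. But the degree of $g^*(V_i^{-1} \otimes L) \otimes \omega_Y^2$ on $F$ is $-2$ for $i=1$ and $-3$ for $i=2$. This contradiction proves (b).
\end{proof}

\section{Non-commutative crepant resolutions}\label{sc:NCCR}

In this section, $-K_X$ is nef and big, and $R = R(X)$. Let $\tau \colon \cW \to \cX$ be the total space of $\omega$, so that $\tau_* \cO_\cW = \bigoplus_{j \ge 0} \omega^{-j}$ and $\omega_\cW \cong \cO_\cW$. We refer to $j$ as the \emph{weight}. Kawamata--Viehweg vanishing gives
\begin{equation}\label{eq:KV}
 \RG(\cW, \cO_\cW) = R.
\end{equation}

By the base point free theorem, $-K_X$ is semiample. Hence $R$ is a finitely generated normal domain of dimension three, and the coarse moduli space of $\cW$ is projective and birational over $\Spec R$. In particular, morphism spaces in $D(\cW)$ are finitely generated $R$-modules.

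Let $\omega_R^\bullet$ be the dualizing complex of $R$. Grothendieck duality on the coarse moduli space, together with duality for finite quotient maps, gives
\[
 \RHom_R(\RG(\cW,K), \omega_R^\bullet) \cong \RG(\cW,K^\vee)[3]
\]
for $K \in D(\cW)$. Taking $K = \cO_\cW$ shows that $\omega_R^\bullet \cong R[3]$. Thus $R$ is Gorenstein, and
\begin{equation}\label{eq:duality}
 \RHom_R(\RHom_\cW(K,K), R) \cong \RHom_\cW(K,K).
\end{equation}

On both $\cX$ and $\cW$, the derived category of quasi-coherent sheaves is compactly generated, and its compact objects are the perfect complexes \cite{HR}. Consider the exact endofunctor
\[
 \Pi(K) = \Cone\big(\cO_\cW \Lotimes_R \RG(\cW,K) \to K\big)
\]
of $D(\Qcoh \cW)$. By \eqref{eq:KV}, we have $\Pi(\cO_\cW) = 0$ and $\RG(\cW,\Pi(K)) = 0$ for all $K$. We call a complex \emph{non-positive} if its cohomology vanishes in positive degrees.

Now assume that $\cA$ has a short simple-minded collection, and let $P$ be as in Lemma \ref{lm:projective}.

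\begin{lemma}\label{lm:quotient}
The complex $\RHom_\cW(\tau^* P, \Pi(\tau^* P))$ is non-positive.
\end{lemma}

\begin{proof}
The complex $\RG(\cW,\tau^*P)$ of graded $R$-modules has bounded and finitely generated cohomology. This cohomology lies in positive weights, since $\RG(\cX,P) = 0$. Choose a minimal graded free resolution $\bigoplus_{l > 0} C_l \otimes_\bC R$, where $C_l$ is the space of generators of weight $l$, graded by cohomological degree. Since $R_0 = \bC$, minimality implies that each $C_l$ is finite-dimensional.

We can then write $\tau_* \Pi(\tau^*P) = \bigoplus_{j \ge 0} A_j$, where
\[
 A_j = \Cone\Big( \bigoplus_{0 < l \le j} C_l \otimes \omega^{-(j-l)} \to P \otimes \omega^{-j} \Big)
\]
and the direct sum carries the differential of the resolution. The object $A_j$ lies in $D(\cX)$ and has no cohomology on $\cX$, so $A_j \in \cA$. We have $A_0 = P$. For $j \ge 1$, the cone of the multiplication map $\omega^{-1} \otimes A_{j-1} \to A_j$ is $C_j \otimes \cO_\cX[1]$. Applying $\lambda$ gives $A_j \cong \theta A_{j-1}$. Therefore
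\[
 \RHom_\cW(\tau^* P, \Pi(\tau^* P)) \cong \bigoplus_{j \ge 0} \RHom_\cX(P, \theta^j P),
\]
which is non-positive by Lemmas \ref{lm:projective} and \ref{lm:theta}.
\end{proof}

The next lemma is the lifting step of silting reduction \cite{IY}. We include its proof.

\begin{lemma}\label{lm:lift}
There is an object $Q \in D(\cW)$ such that $T = \cO_\cW \oplus Q$ generates the same thick subcategory as $\cO_\cW \oplus \tau^*P$, and $\RHom_\cW(T,T)$ is non-positive.
\end{lemma}

\begin{proof}
Start with $Q = \tau^*P$. Suppose that the top cohomology of $\RG(\cW,Q)$ is in degree $k > 0$. Choose generators of this $R$-module, and replace $Q$ by the cone of the corresponding morphism $\cO_\cW^{\oplus n}[-k] \to Q$. By \eqref{eq:KV}, this lowers the top degree. After finitely many steps, $\RG(\cW,Q)$ is non-positive.

Next, suppose that the top cohomology of $\RHom(Q,\cO_\cW)$ is in degree $k > 0$. Generators of this module give a triangle
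\[
 \cO_\cW^{\oplus n}[k-1] \to Q' \to Q \to \cO_\cW^{\oplus n}[k].
\]
Replacing $Q$ by $Q'$ lowers the top degree. It keeps $\RG(\cW,Q)$ non-positive, because $k - 1 \ge 0$. After finitely many steps, both $\RG(\cW,Q)$ and $\RHom(Q,\cO_\cW)$ are non-positive.

Since $Q$ differs from $\tau^*P$ only by shifts of $\cO_\cW$, we have
\[
 \RHom(Q,\Pi(Q)) \cong \RHom(\tau^*P, \Pi(\tau^*P)).
\]
As $Q$ is perfect, there is a triangle
\[
 \RHom(Q,\cO_\cW) \Lotimes_R \RG(\cW,Q) \to \RHom(Q,Q) \to \RHom(Q,\Pi(Q)).
\]
The first term is non-positive by construction, and the third by Lemma \ref{lm:quotient}. Hence so is the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:NCCR}]
Let $T$ be as in Lemma \ref{lm:lift}, and put $\Lambda = \End(T)$ and $M = \Hom(\cO_\cW,T)$. We show that
\begin{itemize}
\item $\RHom(T,T) = \Lambda$ is a maximal Cohen--Macaulay $R$-module,
\item $\Lambda$ has finite global dimension and is derived equivalent to $\cW$, and
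\item $M$ is reflexive and $\Lambda \cong \End_R(M)$.
\end{itemize}

The $R$-dual of a non-positive complex has no cohomology in negative degrees. So \eqref{eq:duality} shows that $\RHom(T,T)$ is concentrated in degree zero. It then shows that $\Ext^k_R(\Lambda,R) = 0$ for $k > 0$. This is the first assertion.

Let $(E_1, \dots, E_m)$ be a full exceptional collection in $D(\cX)$. Every object of $D(\Qcoh \cX)$ is an iterated extension of $m$ objects, each a direct sum of shifts of one $E_i$. Every $K \in D(\Qcoh \cW)$ fits into a triangle
\[
 \tau^*(\omega^{-1} \otimes \tau_* K) \to \tau^* \tau_* K \to K.
\]
Since $\cO_\cX \oplus P$ generates $D(\cX)$, the objects $\tau^* E_i$ lie in the thick subcategory generated by $T$. Hence there is an integer $n$, independent of $K$, such that $K$ is a direct summand of an iterated extension of $n$ direct sums of shifts of $T$.

In particular, $T$ is a compact generator, and $D(\Qcoh \cW) \cong D(\Module \Lambda)$ by \cite{Keller-DG}. The bound $n$ implies that any composite of $n$ morphisms in $D(\Module \Lambda)$, each of which is zero on cohomology, vanishes. Every class in $\Ext^n_\Lambda$ between modules is such a composite, so $\Lambda$ has finite global dimension. Passing to compact objects gives $D(\cW) \cong D^b(\module \Lambda)$.

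Finally, $M = \RG(\cW,T)$ is a direct summand of $\Lambda$ containing $R$, so it is non-zero and reflexive. Let $\mathfrak p \subset R$ be a prime of height one. The stack $\cW$ is proper and birational over the normal scheme $\Spec R$, and has trivial stabilizers in codimension one. So $\cW \to \Spec R$ is an isomorphism over $\Spec R_{\mathfrak p}$, and there $T$ is the free module $M_{\mathfrak p}$. Hence the natural homomorphism $\Lambda \to \End_R(M)$ is an isomorphism in codimension one. Both sides are reflexive, so it is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
In case (1), Stein factorization gives a morphism $X \to \bP^1$ with connected fibers. Its general fiber $F$ is a smooth curve with $F^2 = 0$ and $K_X \cdot F < 0$, so $F \cong \bP^1$. Apply Proposition \ref{pr:fibration} and Theorem \ref{th:NCCR}.

In case (2), let $X' \to X$ be the minimal resolution of the Du Val points of $X$. It is crepant, so $-K_{X'}$ is nef and big and $R(X') = R(X)$ as graded rings. Apply Proposition \ref{pr:pencil} and Theorem \ref{th:NCCR} to $X'$.

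In case (3), a smooth $X$ is covered by case (2). For singular $X$, apply Proposition \ref{pr:third} and Theorem \ref{th:NCCR}.
\end{proof}

\begin{thebibliography}{BLMS23}

\bibitem[AI12]{AI}
T.~Aihara and O.~Iyama, \emph{Silting mutation in triangulated categories}, J. Lond. Math. Soc. (2) \textbf{85} (2012), 633--668.

\bibitem[Art66]{Artin}
M.~Artin, \emph{On isolated rational singularities of surfaces}, Amer. J. Math. \textbf{88} (1966), 129--136.

\bibitem[BK89]{BK}
A.~Bondal and M.~Kapranov, \emph{Representable functors, Serre functors, and mutations}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{53} (1989), 1183--1205.

\bibitem[BLMS23]{BLMS}
A.~Bayer, M.~Lahoz, E.~Macr\`i, and P.~Stellari, \emph{Stability conditions on Kuznetsov components}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{56} (2023), 517--570.

\bibitem[Bou26]{Bousseau}
P.~Bousseau, \emph{Geometric helices on del Pezzo surfaces from tilting}, arXiv:2603.22065.

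\bibitem[Bri68]{Brieskorn}
E.~Brieskorn, \emph{Rationale Singularit\"aten komplexer Fl\"achen}, Invent. Math. \textbf{4} (1968), 336--358.

\bibitem[Bri02]{Bridgeland}
T.~Bridgeland, \emph{Flops and derived categories}, Invent. Math. \textbf{147} (2002), 613--632.

\bibitem[Bro12]{Broomhead}
N.~Broomhead, \emph{Dimer models and Calabi--Yau algebras}, Mem. Amer. Math. Soc. \textbf{215} (2012), no.~1011.

\bibitem[CH17]{CH}
A.~Corti and L.~Heuberger, \emph{Del Pezzo surfaces with $\frac13(1,1)$ points}, Manuscripta Math. \textbf{153} (2017), 71--118.

\bibitem[Dao10]{Dao}
H.~Dao, \emph{Remarks on non-commutative crepant resolutions of complete intersections}, Adv. Math. \textbf{224} (2010), 1021--1030.

\bibitem[HN26]{HN}
N.~Hanihara and Y.~Nakajima, \emph{Non-commutative crepant resolutions via higher rank vector bundles}, arXiv:2611.35649.

\bibitem[HP10]{HP}
P.~Hacking and Y.~Prokhorov, \emph{Smoothable del Pezzo surfaces with quotient singularities}, Compos. Math. \textbf{146} (2010), 169--192.

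\bibitem[HR17]{HR}
J.~Hall and D.~Rydh, \emph{Perfect complexes on algebraic stacks}, Compos. Math. \textbf{153} (2017), 2318--2367.

\bibitem[Ish02]{Ishii}
A.~Ishii, \emph{On the McKay correspondence for a finite small subgroup of $\mathrm{GL}(2,\bC)$}, J. Reine Angew. Math. \textbf{549} (2002), 221--233.

\bibitem[IU15a]{IU-dimer}
A.~Ishii and K.~Ueda, \emph{Dimer models and the special McKay correspondence}, Geom. Topol. \textbf{19} (2015), 3405--3466.

\bibitem[IU15b]{IU-special}
A.~Ishii and K.~Ueda, \emph{The special McKay correspondence and exceptional collections}, Tohoku Math. J. (2) \textbf{67} (2015), 585--609.

\bibitem[IY18]{IY}
O.~Iyama and D.~Yang, \emph{Silting reduction and Calabi--Yau reduction of triangulated categories}, Trans. Amer. Math. Soc. \textbf{370} (2018), 7861--7898.

\bibitem[Kel94]{Keller-DG}
B.~Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{27} (1994), 63--102.

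\bibitem[Kel11]{Keller-CY}
B.~Keller, \emph{Deformed Calabi--Yau completions}, J. Reine Angew. Math. \textbf{654} (2011), 125--180.

\bibitem[KY14]{KY}
S.~Koenig and D.~Yang, \emph{Silting objects, simple-minded collections, $t$-structures and co-$t$-structures for finite-dimensional algebras}, Doc. Math. \textbf{19} (2014), 403--438.

\bibitem[NVdB26]{NVdB}
A.~Nordskova and M.~Van den Bergh, \emph{NCCRs of cones over del Pezzo surfaces}, arXiv:2604.11319.

\bibitem[Tom25]{Tomonaga}
R.~Tomonaga, \emph{Weak del Pezzo surfaces are characterized by the existence of $2$-tilting bundles}, preprint, 2025.

\bibitem[TU10]{TU}
Y.~Toda and H.~Uehara, \emph{Tilting generators via ample line bundles}, Adv. Math. \textbf{223} (2010), 1--29.

\bibitem[VdB04a]{VdB-NCCR}
M.~Van den Bergh, \emph{Non-commutative crepant resolutions}, The legacy of Niels Henrik Abel, Springer, Berlin, 2004, pp.~749--770.

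\bibitem[VdB04b]{VdB-flops}
M.~Van den Bergh, \emph{Three-dimensional flops and noncommutative rings}, Duke Math. J. \textbf{122} (2004), 423--455.

\end{thebibliography}

\end{document}
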